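\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Sandwiches of K3 surfaces and Artin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a sandwich theorem for complex K3 surfaces of Picard number $11$ and $12$ would force all supersingular K3 surfaces in characteristic $p\geq 5$ to be uniruled, including the open case of Artin invariant $10$. We also construct rational maps of degree five between K3 surfaces whose Galois closures are of general type.
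\end{abstract}

\maketitle

\section{Introduction}

A complex K3 surface $X$ with a Shioda--Inose structure fits into a sandwich of dominant rational maps
\[
\Km(A)\dashrightarrow X\dashrightarrow \Km(A).
\]
This is due to Shioda \cite{Shioda} when $A$ is a product of elliptic curves, and to Ma \cite{Ma} in general. Sch\"utt \cite{Schuett} found explicit sandwiches for three infinite series of polarisations.

Behind these results lies a general \emph{sandwich problem}: if a K3 surface $Y$ dominates a K3 surface $X$, does $X$ dominate $Y$? It is a special case of Shafarevich's question whether similar transcendental Hodge structures force a dominant rational map \cite[Problem 1.1]{Ma}. The answer is affirmative for Picard number at least $19$, and for surfaces dominated by Kummer surfaces (see \cite{Nikulin}, \cite{Ma}). Chen's preprint \cite{Chen} concerns the other extreme, Picard number one.

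In positive characteristic, Artin's conjecture predicts that supersingular K3 surfaces are unirational. Zou \cite{Zou} recently proved this for Artin invariant at most $9$. The general supersingular K3 surface has Artin invariant $10$, and to our knowledge even its uniruledness is open in odd characteristic. Our main result connects the two problems.

\begin{Theorem}
\label{thm1}
Assume one of the following statements about complex K3 surfaces.
\begin{enumerate}
\item The sandwich problem has an affirmative answer for Picard numbers $11$ and $12$.
\item Every K3 surface of Picard number $11$ or $12$ is dominated by a jacobian elliptic K3 surface.
\end{enumerate}
Then every supersingular K3 surface over an algebraically closed field of characteristic $p\geq 5$ is uniruled.
\end{Theorem}

For Picard number at least $13$ the analogue of (2) holds trivially, because the surface itself has a jacobian elliptic fibration. We emphasise that Theorem \ref{thm1} is an implication: \emph{we settle neither the sandwich problem nor Artin's conjecture}. Its unconditional content is the criterion in Proposition \ref{prop}.

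One might try to attack (1) and (2) by listing all rational maps between K3 surfaces. The maps used in the sandwich theorems above are composed of quotient maps, maps induced by isogenies of abelian surfaces, and maps respecting genus one fibrations. Each of these has a Galois closure of Kodaira dimension at most one (Section \ref{s:prelim}). Our second result shows that this list is incomplete even in prime degree, the setting of \cite{BSV}.

\begin{Theorem}
\label{thm2}
There is a $2$-dimensional family of rational maps $X\dashrightarrow Y$ of degree $5$ between complex K3 surfaces whose Galois closure has group $\fS_5$ and is of general type.
\end{Theorem}

Section \ref{s:prelim} collects the results that we quote. Theorem \ref{thm1} is proved in Section \ref{s:red} by lifting a supersingular surface with eleven divisor classes and then reducing a rational map onto the lift. Theorem \ref{thm2} is proved in Section \ref{s:five}, using the quintic del Pezzo surface.

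\section{Sandwiches and supersingular surfaces}
\label{s:prelim}

All K3 surfaces are projective. We call a K3 surface \emph{jacobian} if it has an elliptic fibration with a section. A surface is \emph{uniruled} if it is dominated by $C\times\PP^1$ for a curve $C$, where the map may be inseparable.

A complex K3 surface $Y$ with $\rho(Y)\geq 5$ has a genus one fibration. The associated jacobian fibration $J$ is again a K3 surface, and a multisection $D$ of degree $d$ gives a dominant rational map
\begin{equation}
\label{eq:jac}
Y\dashrightarrow J,\qquad y\mapsto \cO_F(dy-D|_F),
\end{equation}
where $F$ is the fibre through $y$. Ma used these maps systematically in \cite{Ma}. If $\rho(Y)\geq 13$, then $\NS(Y)$ contains a hyperbolic plane, so $Y$ is jacobian. See \cite[Chapters 11 and 14]{Huybrechts} for these facts.

A dominant rational map of complex K3 surfaces induces an isomorphism of the rational transcendental Hodge structures, so it preserves the Picard number. Applied to \eqref{eq:jac}, this shows that (1) implies (2) in Theorem \ref{thm1}.

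We briefly justify the claim on Galois closures made in the introduction. A quotient map is its own Galois closure. For a map induced by an isogeny of abelian surfaces, the closure is dominated by an abelian surface. For a map respecting genus one fibrations, all conjugates are unramified covers of the geometric generic fibre. So is their compositum, and hence the closure has a genus one fibration.

Now let $k$ be algebraically closed of characteristic $p\geq 5$. A K3 surface over $k$ is \emph{supersingular} if $\rho=22$. Its N\'eron--Severi lattice then has discriminant $-p^{2\sigma}$ and discriminant group killed by $p$, where $1\leq\sigma\leq 10$ is the Artin invariant \cite{Artin}. A jacobian supersingular K3 surface has $\sigma\leq 9$. This is due to Ekedahl and van der Geer; a proof is given in \cite[Section 2.1]{Zou}.

\begin{Theorem}[Zou {\cite[Theorem A]{Zou}}]
\label{thm:Zou}
Every supersingular K3 surface of Artin invariant at most $9$ is unirational.
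\end{Theorem}

The idea of approaching Artin's conjecture through a sandwich is Liedtke's \cite{Liedtke}. He worked with purely inseparable maps in characteristic $p$, and Bragg and Lieblich \cite{BL} showed that the multisections needed for this do not exist in general. Theorem \ref{thm1} uses maps in characteristic zero instead.

Finally we need three facts from deformation theory. Write $W=W(k)$, and consider primitively polarised K3 surfaces of a fixed degree prime to $p$.
\begin{enumerate}
\item[(D1)] Their moduli stack is smooth of relative dimension $19$ over $W$. In the formal deformation space, each further line bundle imposes one equation \cite{Deligne}.
\item[(D2)] Over $k$, the locus of infinite height is closed of dimension $9$ \cite{Ogus}.
\item[(D3)] For a K3 surface of finite height, the Chern class map $\NS\otimes k\to H^1(\Omega^1)$ is injective \cite[Proposition 10.3]{GK}.
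\end{enumerate}

\section{Reduction of a sandwich}
\label{s:red}

We keep $k$, $p$ and $W$ as above.

\subsection{Lifting eleven classes}

Lieblich and Olsson lift sublattices of rank at most $10$ in \cite[Appendix A]{LO}. A dimension count of the same kind allows one more class.

\begin{Lemma}
\label{lem:lift}
Let $Y_0$ be a supersingular K3 surface over $k$. There are a discrete valuation ring $R$, finite and flat over $W$, and a smooth projective lift $\cY/R$ of $Y_0$ whose geometric generic fibre has Picard number at least $11$.
\end{Lemma}

\begin{proof}
The intersection form on $\NS(Y_0)/p$ has rank $22-2\sigma>0$. Hence there is a primitive ample class $L_1$ with $p\nmid L_1^2$. Extend it to a basis $L_1,\dots,L_{11}$ of a primitive sublattice.

Let $\cM$ be an \'etale chart of the moduli stack over $W$ at $(Y_0,L_1)$. The relative Picard scheme is unramified over $\cM$. Let $\cN$ be its tenfold fibre product, with the point $z_0=(Y_0,L_2,\dots,L_{11})$. By (D1), an irreducible component $V$ of $\cN$ through $z_0$ has dimension at least $20-10=10$.

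Suppose that $V$ lies in characteristic $p$. Since $V\to\cM$ is quasi-finite, (D2) shows that the surface $Y_z$ at a general point $z\in V$ has finite height.

Divisibility by $p$ is a closed condition on a line bundle in a smooth projective family. Apply this to the finitely many non-trivial combinations of the $L_i$ with coefficients in $\{0,\dots,p-1\}$. None is divisible by $p$ at $z_0$, so the $L_i$ remain independent in $\NS(Y_z)/p$. By (D3) their Chern classes are independent over $k$.

The tangent space of $\cN_k$ at $z$ is the annihilator of these eleven classes in the $20$-dimensional space $H^1(Y_z,T_{Y_z})$. It therefore has dimension $9$, contradicting $\dim V\geq 10$.

Thus $V$ dominates $\operatorname{Spec}W$. It has a point over some $R$ as in the statement which specialises to $z_0$, and all the $L_i$ lift along this point.
\end{proof}

\subsection{Valuations on a jacobian K3 surface}

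Let $K$ be the fraction field of $R$. Its valuation extends uniquely to $\bar K$, with value group $\Q$ and residue field $k$.

We use the following standard fact. Let $\Omega$ be an algebraically closed valued field, and extend its valuation to $\Omega(x)$ so that the residue field extension is transcendental. Then the extension is the Gauss valuation in a variable $u=(x-\alpha)/\beta$ with $\alpha,\beta\in\Omega$. That is, the value of a polynomial in $u$ is the least value of its coefficients.

The next lemma is an elementary variant of the principle, going back to Abhyankar \cite{Abhyankar}, that exceptional divisors over a regular model are ruled. It does not assume good reduction.

\begin{Lemma}
\label{lem:val}
Let $X$ be a jacobian K3 surface over $\bar K$. Let $w$ be a valuation of $\bar K(X)$ extending that of $\bar K$, whose residue field $L$ is finitely generated of transcendence degree $2$ over $k$. Then at least one of the following holds.
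\begin{enumerate}
\item[(a)] $L$ is the function field of a uniruled surface.
\item[(b)] $X$ has an integral Weierstrass equation which reduces to a minimal Weierstrass equation of a K3 surface $X_0$, and $L=k(X_0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write
\begin{equation}
\label{eq:W}
X:\quad y^2=x^3+a(t)\,x+b(t),\qquad \deg a\leq 8,\quad \deg b\leq 12.
\end{equation}
Let $\Omega$ be an algebraic closure of $\bar K(t)$, and extend $w$ to $\Omega(x,y)$. Denote the residue fields of $\Omega$ and $\Omega(x,y)$ by $\kappa$ and $L'$. Each of the extensions $\kappa/k$ and $L'/\kappa$ has transcendence degree at most one. Since $L\subset L'$, both have transcendence degree exactly one.

After an affine change of $t$, the valuation $w$ thus restricts to the Gauss valuation on $\bar K(t)$, and $\kappa$ is an algebraic closure of $k(t)$. Rescale $x$ and $y$ by constants so that $\min(w(a),w(b))=0$. Then the roots $e_1,e_2,e_3\in\Omega$ of the cubic in \eqref{eq:W} satisfy
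\begin{equation}
\label{eq:roots}
e_1+e_2+e_3=0,\qquad \min_i w(e_i)=0.
\end{equation}

On $\Omega(x)$, the valuation $w$ is the Gauss valuation in some $u=(x-\alpha)/\beta$. Scale the polynomial $\prod_i(\beta u+\alpha-e_i)$ to have value zero, and let $P\in\kappa[u]$ be its reduction. Since $p\neq2$, we have $L'=\kappa(u,\sqrt P)$.

If $P$ does not have three distinct roots, then $L'$ is a rational function field $\kappa(u')$. Being finitely generated, $L$ is contained in $k(C)(u')$ for some curve $C$. This gives (a).

Otherwise the elements $(e_i-\alpha)/\beta$ are integral with distinct residues, so $w(e_i-e_j)=w(\beta)$ for $i\neq j$. By \eqref{eq:roots} this gives $w(\beta)\geq0$. The identity $3e_i=\sum_j(e_i-e_j)$ gives $w(\beta)\leq 0$, because $p\neq3$. Hence $w(\beta)=0$ and $w(\alpha)\geq 0$, so $w$ is the Gauss valuation in $x$. The reduced cubic is separable, and $L$ is the function field of
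\[
y^2=x^3+\bar a(t)\,x+\bar b(t).
\]
View $\bar a$ and $\bar b$ as binary forms of degrees $8$ and $12$. If this equation is minimal at all points of $\PP^1_k$, we obtain (b). If not, it can be replaced by an equation with forms of degrees $4$ and $6$. The surface is then rational or birational to the product of an elliptic curve with $\PP^1$, and we obtain (a).
\end{proof}

\subsection{A criterion for uniruledness}

\begin{Proposition}
\label{prop}
Let $\cY/R$ be a smooth projective family of K3 surfaces with supersingular special fibre $Y_0$. If $Y=\cY_{\bar K}$ is dominated by a jacobian K3 surface, then $Y_0$ is uniruled.
\end{Proposition}

\begin{proof}
Let $\psi:X\dashrightarrow Y$ be dominant, with $X$ jacobian. The order of vanishing along the special fibre, taken over all finite extensions of $R$, defines a valuation on $\bar K(Y)$ with residue field $k(Y_0)$. Extend it to a valuation $w$ on the finite extension $\bar K(X)$. The residue field $L$ of $w$ is finite over $k(Y_0)$, so Lemma \ref{lem:val} applies. In case (a) we are done.

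In case (b), the jacobian K3 surface $X_0$ dominates $Y_0$. We claim that $X_0$ is supersingular.

Both fibres of the integral Weierstrass model have only rational double points. After enlarging $R$, simultaneous resolution \cite{ArtinRes} gives a smooth proper algebraic space $\cX/R$ with geometric fibres $X$ and $X_0$. We may also assume that $\psi$ and generators of $\NS(X)$ are defined over $K$.

Let $\Gamma\subset X\times Y$ be the graph of $\psi$, and fix a prime $\ell\neq p$. Since $\psi$ induces an isomorphism on the transcendental parts of cohomology,
\begin{equation}
\label{eq:H2}
H^2(X,\Q_\ell(1))=\Gamma^*H^2(Y,\Q_\ell(1))+\NS(X)\otimes\Q_\ell.
\end{equation}
The closure of $\Gamma$ in $\cX\times_R\cY$ is flat over $R$. Its special fibre is a cycle $\Gamma_0$ on $X_0\times Y_0$. Smooth proper base change is compatible with the classes of flat cycles, so \eqref{eq:H2} specialises to
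\[
H^2(X_0,\Q_\ell(1))=\Gamma_0^*H^2(Y_0,\Q_\ell(1))+\NS(X_0)\otimes\Q_\ell.
\]
Now $H^2(Y_0,\Q_\ell(1))$ is spanned by divisor classes, and $\Gamma_0^*$ takes divisor classes to divisor classes. Hence $\rho(X_0)=22$, as claimed.

Being jacobian, $X_0$ has Artin invariant at most $9$. By Theorem \ref{thm:Zou} it is unirational, and therefore so is $Y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We saw in Section \ref{s:prelim} that (1) implies (2), so assume (2). Then every complex K3 surface with $\rho\geq 11$ is dominated by a jacobian K3 surface.

Let $Y_0$ be supersingular, and choose a lift $\cY$ as in Lemma \ref{lem:lift}. The surface $Y=\cY_{\bar K}$ descends to a countable algebraically closed field $F\subset \bar K$, which we embed into $\C$. By assumption, $Y_\C$ is dominated by a jacobian K3 surface.

Spread out this surface, its fibration, its section and the dominant map over a finitely generated $F$-algebra. Specialising at a general $F$-point gives the same data over $F$, and hence over $\bar K$. Proposition \ref{prop} shows that $Y_0$ is uniruled. \qed

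\subsection{Limits of the argument}

We obtain uniruledness rather than unirationality because we have no control over the curve $C$ in the proof of Lemma \ref{lem:val}(a). In the other direction, a single non-uniruled supersingular K3 surface in characteristic $p\geq5$ would give a complex K3 surface of Picard number $11$ or $12$ for which \eqref{eq:jac} admits no reverse map of any degree.

\section{Maps of degree five}
\label{s:five}

In this section we work over $\C$. We look for a cover of a K3 surface whose ramification divisor can be contracted. The contraction will come from Kapranov's morphism $\overline M_{0,5}\to\PP^2$ \cite{Kapranov}.

\subsection{The quintic del Pezzo surface}

Let $S=\overline M_{0,5}$ be the del Pezzo surface of degree $5$, with its action of $\fS_5$. We use the following classical facts; see \cite{DolInv}, \cite{DolCAG}.

The ten lines $\Delta_{ij}\subset S$ are indexed by the pairs in $\{1,\dots,5\}$, and their sum $\Delta$ lies in $|-2K_S|$. The transposition $(ij)$ fixes $\Delta_{ij}$ pointwise. The lines $\Delta_{15},\dots,\Delta_{45}$ are disjoint, and their contraction $S\to\PP^2$ is equivariant for the stabiliser $\fS_4$ of the index $5$.

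An invariant of degree $2m$ of binary quintics defines an $\fS_5$-invariant divisor in $|-mK_S|$. The basic invariants $I_4,I_8,I_{12}$ have no common zero on $S$, and they identify $S/\fS_5$ with $\PP(1,2,3)$.

\begin{Lemma}
\label{lem:B}
For general $(\lambda,\mu)\in\C^2$, the invariant curve
\[
B:\quad I_{12}+\lambda I_4I_8+\mu I_4^3=0
\]
in $|-6K_S|$ is smooth and irreducible.
\end{Lemma}

\begin{proof}
The base locus $\{I_4=I_{12}=0\}$ is a single $\fS_5$-orbit. The quintic $x(x^4+y^4)$ is fixed by $\operatorname{diag}(1,i)$. An invariant of degree $d$ has weight $5d/2$, and $i^{10}=i^{30}=-1$. So $I_4$ and $I_{12}$ vanish at this quintic.

Its stabiliser in $\mathrm{PGL}_2(\C)$ is finite, contains an element of order $4$ and preserves a set of five points. By the classification of finite subgroups, it is cyclic of order $4$. Thus there are $30$ base points.

The curves $\{I_4=0\}$ and $\{I_{12}=0\}$ have intersection number $12K_S^2=60$, so they meet with multiplicity $2$ at each base point. In particular they are not both singular there. Since $I_8$ does not vanish at the base points, the general $B$ is smooth at these points. It is smooth elsewhere by Bertini's theorem, and connected because it is ample.
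\end{proof}

\subsection{The double cover}

Let $\pi:Z\to S$ be the double cover branched along $B$, with covering involution $\iota$. Then $Z$ is smooth and
\[
K_Z=\pi^*(-2K_S),\qquad q(Z)=h^1(\cO_S)+h^1(3K_S)=0.
\]
In particular $K_Z$ is ample, so $Z$ is of general type. Let $\omega$ be a holomorphic $2$-form with divisor $\pi^*\Delta$. This divisor is reduced because $B$ contains no line. Since $p_g(S)=0$, we have $\iota^*\omega=-\omega$.

\begin{Lemma}
\label{lem:G}
The action of $\fS_5$ lifts to an action on $Z$ which fixes $\omega$. The transposition $(ij)$ then fixes $\pi^{-1}(\Delta_{ij})$ pointwise.
\end{Lemma}

\begin{proof}
The curve $B$ is invariant and $\Pic(S)$ is torsion-free, so each element of $\fS_5$ has two lifts to $Z$. The group $\tilde G$ of all lifts preserves $\pi^*\Delta$. It therefore acts on $\omega$ through a character $\chi$, with $\chi(\iota)=-1$.

Let $\tau$ be the lift of $(ij)$ which fixes the two points over a general point of $\Delta_{ij}$. Near either point $\pi$ is an isomorphism, so there are local coordinates with
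\[
\tau(x,y)=(-x,y),\qquad \omega=g(x,y)\,x\,dx\wedge dy,\qquad g(0,0)\neq0.
\]
Hence $\chi(\tau)=1$, and $\tau$ fixes $\pi^{-1}(\Delta_{ij})$ pointwise. The kernel of $\chi$ contains a lift of every transposition, but it does not contain $\iota$. So it maps isomorphically onto $\fS_5$.
\end{proof}

\subsection{The two quotients}

\begin{Proposition}
\label{prop:K3}
Both $Z/\fS_4$ and $Z/\fS_5$ are birational to K3 surfaces.
\end{Proposition}

\begin{proof}
Let $H$ be either group, and let $V$ be a resolution of $Z/H$. The invariant form $\omega$ descends to a form $\omega_V$ on $V$, which is holomorphic because $Z/H$ has quotient singularities. Moreover $q(V)\leq q(Z)=0$.

Let $C\subset Z$ be an irreducible curve, $e$ the order of its inertia group in $H$, and $C'\subset V$ the strict transform of its image. Then
\[
\ord_C(\omega)=e\cdot\ord_{C'}(\omega_V)+e-1.
\]
If $C\not\subset\pi^{-1}(\Delta)$, the left side is $0$, so $\ord_{C'}(\omega_V)=0$. If $C$ lies over $\Delta_{ij}$ and $(ij)\in H$, the left side is $1$ and $e\geq 2$ by Lemma \ref{lem:G}. Again $\ord_{C'}(\omega_V)=0$.

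For $H=\fS_5$, the divisor of $\omega_V$ is therefore contracted by $V\to Z/H$. For $H=\fS_4$, its only further components lie over $\Delta_{15},\dots,\Delta_{45}$. So it is contracted by the generically finite morphism
\[
V\to Z/\fS_4\to S/\fS_4\to\PP^2/\fS_4.
\]
In both cases $K_V$ is effective, and by the Hodge index theorem it is supported on a negative definite (possibly empty) configuration of curves. Hence $h^0(mK_V)=1$ for all $m\geq1$. A surface with Kodaira dimension $0$, $p_g=1$ and $q=0$ is birational to a K3 surface.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $X$ and $Y$ be the minimal models of $Z/\fS_4$ and $Z/\fS_5$. They are K3 surfaces by Proposition \ref{prop:K3}, and the natural map $X\dashrightarrow Y$ has degree $5$. The conjugates of $\fS_4$ have trivial intersection. So the Galois closure is the surface of general type $Z$, with group $\fS_5$.

It remains to count moduli. Fix a K3 surface $Y$. After resolving a dominant rational map from a K3 surface to $Y$, the ramification divisor consists of exceptional curves. The branch curve is thus a union of rational curves.

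There are only countably many rational curves on $Y$, and the complement of finitely many of them has finitely many \'etale covers of degree $5$. So only countably many surfaces $Z$ give rise to $Y$. Both $Z$ and $S$ have finite automorphism groups, so each $Z$ comes from only finitely many curves $B$.

Hence each $Y$ occurs for at most countably many parameters $(\lambda,\mu)$ in Lemma \ref{lem:B}, and the family has two moduli. \qed

\end{document}
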